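\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\f{\frac}
\def\bn{\bar{\nu}}
\def\bN{\bar{N}}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial}
\def\tn{\tilde{\nabla}}

\begin{document}
\title[Capillary hypersurfaces with line tension]{Stability of capillary hypersurfaces with line tension in a Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider drops in a unit Euclidean ball whose energy contains a line tension term, so that the contact angle need not be constant. It is proved that in dimension $n\geq 3$ every stable immersed equilibrium is a totally geodesic ball or a spherical cap. Nothing is assumed about the topology, the mass center or the size of the line tension. We determine which caps are stable, and we obtain the same rigidity outside a ball and in a halfspace. For $n=2$ we treat only genus zero.
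\end{abstract}

\maketitle

\section{Introduction}

In the classical theory of capillarity \cite{F}, the energy of a drop $T$ in a container $B$ is a linear combination of the area of the free interface $M$ and the area of the wetted region $\Omega\subset\pt B$. For very small drops the contact line $\pt M$ carries a noticeable energy of its own, called the line tension. The total energy is then
\begin{equation}\label{energy}
E=|M|-\beta|\Omega|+\tau|\pt M|,\qquad \beta\in\R,\quad \tau\geq 0.
\end{equation}
An equilibrium still has constant mean curvature. But its contact angle now depends on the curvature of the contact line, and may vary from point to point.

We refer to Widom \cite{W} for this model on a plane, to Iwamatsu \cite{I1,I2} for a spherical cavity and a spherical substrate, and to \cite{ABS} for a related phase transition model. Abels, Garcke and M\"uller \cite{AGM} studied the dynamical stability of spherical caps with line tension. The works \cite{W,I1,I2,AGM} start from a spherical drop, and leave open whether other shapes can be stable.

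For $\tau=0$ this question has been answered. The closed case is the theorem of Barbosa and do Carmo \cite{BdC}. In a ball, the first results are due to Ros and Vergasta \cite{RV} and Ros and Souam \cite{RS}. Li and Xiong \cite{LX} proved that a drop whose mass center is the center of the ball is unstable, and conjectured that for $n\geq3$ all stable hypersurfaces are umbilical. Nunes \cite{N} completed the case of free boundary surfaces, and Wang and Xia \cite{WX} settled all dimensions and contact angles. For the halfspace see \cite{AS,So}.

The proof in \cite{WX} rests on a Minkowski formula, which supplies test functions of mean zero and which needs a constant contact angle. When $\tau>0$ this formula acquires a boundary term, and the conormal need not be a principal direction. Moreover the second variation contains a positive gradient term along $\pt M$, in which the derivative of the unknown contact angle appears. We show that the rigidity nevertheless persists.

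\begin{thm}\label{thm1}
Let $n\geq 3$, $\beta\in\R$ and $\tau\geq0$. Let $x:M^n\rightarrow\R^{n+1}$ be an immersed capillary hypersurface with line tension $\tau$ in the unit ball $B^{n+1}$. If $M$ is stable, then it is a totally geodesic ball or a spherical cap.
\end{thm}

Here $M$ is compact, connected, oriented and transversal to $\pt B$; see Section \ref{sec2}. For $\tau=0$ the statement is that of Wang and Xia, and our proof is independent of theirs. We have not been able to prove it for $n=2$, except in genus zero (Proposition \ref{prop2}).

With line tension a cap can be unstable. To state the precise condition, let $\omega_n$ be the volume of the unit $n$-ball, and for $|\alpha|<\pi$ put
\begin{equation}\label{vh}
v(\alpha)=\f{\omega_n}{\sin^{n+1}\alpha}\int_0^\alpha\sin^{n+1}t\,dt,\qquad h(\alpha)=\f{v(\alpha)}{v'(\alpha)\sin\alpha},
\end{equation}
with $v(0)=0$ and $h(0)=1$. Together with Proposition \ref{prop1} below, Theorem \ref{thm1} gives a complete list.

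\begin{corr}\label{cor1}
For $n\geq3$, a capillary hypersurface with line tension $\tau$ in $B^{n+1}$ is stable if and only if it is a totally geodesic ball or a spherical cap and
\begin{equation}\label{crit}
(n-1)\tau\leq (n+1)\,h(\theta-\rho)\sin\rho\,\sin^2\theta,
\end{equation}
where $\theta$ is the contact angle and $\rho$ is the angular radius of the wetted region.
\end{corr}

The proof of Theorem \ref{thm1} goes as follows. To each three-dimensional subspace $P\subset\R^{n+1}$ we attach three vector fields, which are conformal gradient fields on the two-spheres swept out by the rotations of $P$. Their normal parts have the same sum of squares as the normal parts of the rotations. When the two families are compared, all curvature terms in the second variation therefore cancel, and the remainder is nonpositive both on $M$ and on $\pt M$. A degree argument then produces subspaces $P$ for which the three test functions have mean zero. This step replaces the hypothesis on the mass center in \cite{LX}, and it is where $n\geq3$ is needed. It follows that a stable $M$ is a hypersurface of revolution, and these are easy to deal with.

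Summing the second variation over conformal fields is an idea of Simons \cite{S} and Lawson and Simons \cite{LS}, which was applied to capillary hypersurfaces in \cite{LX}. The use of rotations and their nodal domains comes from \cite{RV,RS}. For recent stability theorems in other spaces with a large rotation group, see \cite{K,X}.

The paper is organized as follows. In Section \ref{sec2} we derive the variational formulas, find the stable caps, introduce the vector fields and treat hypersurfaces of revolution. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} deals with other containers and with $n=2$.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}

Let $M^n$, $n\geq2$, be compact, connected and oriented, with $\pt M\neq\emptyset$. Let $x:M\to\R^{n+1}$ be a smooth immersion which maps the interior into $B$, maps $\pt M$ into $\pt B$, and is transversal to $\pt B$. We write $N$ for the unit normal, $\sigma(X_1,X_2)=\la D_{X_1}X_2,N\ra$ for the second fundamental form, $H=\f1n\operatorname{tr}\sigma$ and $L=\Delta+|\sigma|^2$.

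Let $\nu$ be the outward conormal of $\pt M$ and $\bN=x$ the outward normal of $\pt B$. The function $\theta:\pt M\to(0,\pi)$ and the unit normal $\bn$ of $\pt M$ in $\pt B$ are defined by
\begin{equation}\label{frame}
N=\cos\theta\,\bN-\sin\theta\,\bn,\qquad \nu=\sin\theta\,\bN+\cos\theta\,\bn .
\end{equation}
If $M$ is embedded and $N$ points into the drop, then $\bn$ points out of $\Omega$. Let $S=D\bn$ be the shape operator of $\pt M$ in $\pt B$ and $k=\operatorname{tr}S$. The gradient and the Laplacian of $\pt M$ are denoted by $\tn$ and $\tilde\Delta$.

A variation of $x$ is admissible if it keeps $\pt M$ on $\pt B$. As in \cite{RS}, the changes of the volume $V$ and of $|\Omega|$ are understood as the signed volume and area swept out by the variation. If $Y$ is the variational vector field, we put
\begin{equation*}
f=\la Y,N\ra\ \text{ on }M,\qquad \eta=\la Y,\bn\ra=-\f{f}{\sin\theta}\ \text{ on }\pt M .
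\end{equation*}
Then $V'(0)=-\int_Mf\,da$ and
\begin{equation}\label{first}
E'(0)=-n\int_MHf\,da+\int_{\pt M}(\cos\theta-\beta+\tau k)\,\eta\,ds .
\end{equation}

\begin{defn}
We call $M$ a capillary hypersurface with line tension $\tau$ if $E'(0)=0$ for all admissible volume-preserving variations. Equivalently, $H$ is constant and $\cos\theta=\beta-\tau k$ along $\pt M$.
\end{defn}

Let $M$ be such a hypersurface. Its interior is real analytic, since $H$ is constant. Under an admissible variation we have $nH'=Lf$. To differentiate $\cos\theta+\tau k$, which is constant along $\pt M$, we may assume $Y=\eta\bn$ on $\pt M$. The part of $Y$ tangent to $M$ is then $-f\cot\theta\,\nu$, so that $\la N',\nu\ra=-f_\nu+f\cot\theta\,\sigma(\nu,\nu)$. From $\cos\theta=\la x,N\ra$ we get
\begin{equation*}
(\cos\theta)'=f+\sin\theta\la N',\nu\ra=-\sin\theta\,(f_\nu-qf),\qquad q=\f1{\sin\theta}+\cot\theta\,\sigma(\nu,\nu).
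\end{equation*}
Also $k'=-\tilde\Delta\eta-p\eta$ with $p=|S|^2+n-1$. Hence the Hessian of $E-nHV$ is the quadratic form
\begin{equation}\label{second}
Q(f)=\int_M\big(|\nabla f|^2-|\sigma|^2f^2\big)da-\int_{\pt M}qf^2ds+\tau\int_{\pt M}\big(|\tn\eta|^2-p\eta^2\big)ds,
\end{equation}
and $E''(0)=Q(f)$ for volume-preserving variations. We write $Q(f_1,f_2)$ for the associated bilinear form.

\begin{defn}
$M$ is stable if $Q(f)\geq0$ for all smooth $f$ with $\int_Mf\,da=0$.
\end{defn}

By approximation in the norm of $H^1(M)\oplus H^1(\pt M)$, the inequality then holds for Lipschitz functions of mean zero as well.

A rotation of the ball leaves $H$ and $\cos\theta+\tau k$ unchanged. So if $\phi=\la Ax,N\ra$ with $A$ skew-symmetric, the computation above and an integration by parts give
\begin{equation}\label{kernel}
Q(\phi,f)=0\qquad\text{for every Lipschitz function }f.
\end{equation}
We shall use this through the following standard lemma.

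\begin{lem}\label{lem0}
Let $M$ be stable and let $\phi$ be a smooth function satisfying \eqref{kernel}. Let $f$ be a linear combination of Lipschitz functions $\phi\,\mathbf 1_{D_i}$, where the $D_i$ are disjoint open sets. If $\int_Mf\,da=0$ and $f$ vanishes on a nonempty open set, then $f\equiv0$.
\end{lem}

\begin{proof}
Since $Q$ is local, $Q(\phi\mathbf 1_{D_i},\phi\mathbf 1_{D_j})=\delta_{ij}Q(\phi,\phi\mathbf 1_{D_i})=0$. Thus $Q(f)=0$, and $f$ minimizes $Q$ among functions of mean zero. It follows that $Lf$ is constant in the weak sense. So $f$ is analytic in the interior of $M$, and the lemma follows.
\end{proof}

\subsection{Stable examples}

In this subsection the word cap includes totally geodesic balls. A cap has constant $\theta$ and $k=(n-1)\cot\rho$. It is therefore capillary exactly when $\cos\theta=\beta-(n-1)\tau\cot\rho$.

\begin{prop}\label{prop1}
For $n\geq2$, a capillary cap is stable if and only if \eqref{crit} holds.
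\end{prop}

\begin{proof}
The function $v(\alpha)$ in \eqref{vh} is the signed volume of the spherical segment with base of radius $1$ and base angle $\alpha$. It satisfies $v'=\omega_n-(n+1)v\cot\alpha>0$. The hyperplane containing $\pt M$ decomposes the drop into two signed segments with base angles $\rho$ and $\alpha=\theta-\rho$. Hence
\begin{equation*}
V=\omega_n\int_0^\rho\sin^{n+1}t\,dt+v(\alpha)\sin^{n+1}\rho .
\end{equation*}
Consider the coaxial caps with the same volume, parametrized by $\rho$. Differentiating $V$ gives $v'\,d\alpha/d\rho=-\omega_n-(n+1)v\cot\rho$, and so
\begin{equation*}
\f{d\theta}{d\rho}=-(n+1)\f{v}{v'}(\cot\rho+\cot\alpha)=-(n+1)h(\alpha)\f{\sin\theta}{\sin\rho}.
\end{equation*}
Let $g$ be the normal velocity of this family at $M$. It is rotationally symmetric, has mean zero and does not vanish on $\pt M$, and $Lg$ is constant. Differentiating \eqref{first} along the family, we find
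\begin{equation*}
Q(g)=|\pt M|\Big((n+1)h(\alpha)\f{\sin^2\theta}{\sin\rho}-\f{(n-1)\tau}{\sin^2\rho}\Big).
\end{equation*}
Thus \eqref{crit} is equivalent to $Q(g)\geq0$, and it is necessary for stability.

Conversely, assume \eqref{crit}. Let $Q_0$ be the form \eqref{second} with $\tau=0$. Caps are stable in the classical problem (\cite[Section 2.2]{LX}, \cite[Proposition 1.1]{RS}), that is, $Q_0\geq0$ on functions of mean zero.

Given $f$ of mean zero, write $f=f_0+f_1$, where $f_0$ is the average of $f$ under the rotations about the axis. Then $Q(f)=Q(f_0)+Q(f_1)$. The function $f_1$ has mean zero on $M$ and on $\pt M$, and $p=(n-1)/\sin^2\rho$ is the first nonzero eigenvalue of $\pt M$. Hence $Q(f_1)\geq Q_0(f_1)\geq0$. Next, $f_0=cg+f_2$, where $f_2$ has mean zero and vanishes on $\pt M$. Since $Q(g,f_2)=-\int_Mf_2Lg\,da=0$, we obtain $Q(f_0)=c^2Q(g)+Q_0(f_2)\geq0$.
\end{proof}

\subsection{Vector fields attached to a three-dimensional subspace}\label{fields}

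Let $P\subset\R^{n+1}$ be a three-dimensional linear subspace, and let $\pi$ be the orthogonal projection onto $P$. Put $y=\pi x$, and $\omega=y/|y|$ where $y\neq0$. For $\xi\in P$ define
\begin{equation}\label{Y}
Y[\xi]=|y|\big(\xi-\la\xi,\omega\ra\omega\big),
\end{equation}
with $Y[\xi]=0$ where $y=0$. This vector field is Lipschitz, since it is homogeneous of degree one in $y$ and smooth for $y\neq0$. It is tangent to $\pt B$, because $\la Y[\xi],x\ra=0$.

Fix an orientation of $P$ and let $\times$ be its cross product. On $M$ we define two $P$-valued functions,
\begin{equation}\label{PhiF}
\Phi=y\times\pi N,\qquad F=\Phi\times\omega=|y|\big(\pi N-\la N,\omega\ra\omega\big).
\end{equation}
Then $\la\Phi,\xi\ra=\la\xi\times y,N\ra$ is the normal part of a rotation, and $\la F,\xi\ra=\la Y[\xi],N\ra$. Note that $F$ is Lipschitz and does not depend on the orientation of $P$. Since $\Phi\perp\omega$, we have
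\begin{equation}\label{norm}
|F|=|\Phi| .
\end{equation}

\subsection{Hypersurfaces of revolution}

Let $e$ be a unit vector. The rotations about the axis $\R e$ are tangent to $M$ exactly when $e\wedge x\wedge N\equiv0$.

\begin{prop}\label{rot}
Let $n\geq2$ and let $M$ be stable. If $e\wedge x\wedge N\equiv0$, then $M$ is a totally geodesic ball or a spherical cap.
\end{prop}

\begin{proof}
Write $x=x'+ze$ and $N=N'+N_ze$ with $x',N'\in e^\perp$. The hypothesis says that $x'\wedge N'=0$.

Suppose first that $x'=0$ at some point of $M$. Choose a nonzero $X\in e^\perp$ orthogonal to $N'$. Then $X$ is tangent to $M$ at this point, and differentiating $x'\wedge N'=0$ along $X$ gives $X\wedge N'=0$. Hence $N=\pm e$ there, and by transversality the point is interior. Near it $M$ is a graph $z=z(r)$, $r=|x'|$. The mean curvature equation integrates to $z_r/\sqrt{1+z_r^2}=\pm Hr$, so the graph lies in a sphere or a hyperplane. By analyticity the same is true of $M$. Then $x$ is a covering map onto a spherical cap or a flat ball, hence a diffeomorphism.

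It remains to exclude the case that $r=|x'|>0$ everywhere. Put $u=x'/r$. Then $N'=\la N,u\ra u$, and
\begin{equation*}
Z=N_zu-\la N,u\ra e
\end{equation*}
is a unit tangent field of $M$. Its orthogonal complement in $TM$ is $\{u,e\}^\perp$. Along $\pt M$ this space is also tangent to $\pt B$, so $\nu=\pm Z$.

Both signs occur. Indeed, the pullback by $u$ of the volume form of $\SS^{n-1}$ is a closed form, and up to a fixed sign it equals $r^{1-n}\iota_Z\,da$. Stokes' theorem gives $\int_{\pt M}r^{1-n}\la Z,\nu\ra\,ds=0$.

Since $\la x,\nu\ra=\sin\theta>0$, the function $g=\la x,Z\ra$ changes sign on $M$. Let $x_1,\dots,x_n$ be coordinates on $e^\perp$. Then
\begin{equation*}
\phi=x_1N_z-zN_1=gu_1
\end{equation*}
satisfies \eqref{kernel}. Set $f=\phi\,\mathbf 1_{\{g>0\}}=g_+u_1$. The rotation $K=x_1\pt_2-x_2\pt_1$ induces a Killing field on $M$ which is tangent to $\pt M$, and $Kg=0$. So $f=K(g_+u_2)$ has mean zero. But $f$ vanishes on $\{g<0\}$ and is not identically zero, which contradicts Lemma \ref{lem0}.
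\end{proof}

\section{Instability of non-umbilical hypersurfaces}\label{sec3}

We keep the notation of Section \ref{fields}. For a $P$-valued function $G$ we write $Q(G)=\sum_{i=1}^3Q(\la G,\xi_i\ra)$, where $\{\xi_i\}$ is an orthonormal basis of $P$. The first lemma is pointwise. It will be applied both to $M$ and to $\pt M$.

\begin{lem}\label{lem1}
Let $\Sigma$ be an immersed submanifold of $\R^{n+1}$, and let $\Psi:\Sigma\to P$ be a smooth map with $\la\Psi,y\ra=0$. Where $y\neq0$ we have
\begin{equation}\label{point}
|\nabla^\Sigma(\Psi\times\omega)|^2-|\nabla^\Sigma\Psi|^2=\f{|\Psi^\perp|^2-|(\Psi\times\omega)^\perp|^2}{|y|^2},
\end{equation}
where $\perp$ denotes the projection onto the normal space of $\Sigma$.
\end{lem}

\begin{proof}
Let a prime denote the derivative along a unit tangent vector $X$. Then
\begin{equation*}
|(\Psi\times\omega)'|^2=|\Psi'\times\omega|^2+|\Psi\times\omega'|^2+2\la\Psi'\times\omega,\Psi\times\omega'\ra .
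\end{equation*}
Both $\Psi$ and $\omega'$ are orthogonal to $\omega$. Therefore
\begin{align*}
|\Psi'\times\omega|^2&=|\Psi'|^2-\la\Psi',\omega\ra^2=|\Psi'|^2-\la\Psi,\omega'\ra^2,\\
|\Psi\times\omega'|^2&=\la\Psi\times\omega',\omega\ra^2=\la\Psi\times\omega,\omega'\ra^2,\\
\la\Psi'\times\omega,\Psi\times\omega'\ra&=\la\Psi',\Psi\ra\la\omega,\omega'\ra-\la\Psi',\omega'\ra\la\omega,\Psi\ra=0 .
\end{align*}
For $\xi\in P$ orthogonal to $\omega$ we have $\la\xi,\omega'\ra=\la\xi,X\ra/|y|$. Hence
\begin{equation*}
|(\Psi\times\omega)'|^2-|\Psi'|^2=\f{\la\Psi\times\omega,X\ra^2-\la\Psi,X\ra^2}{|y|^2}.
\end{equation*}
Summing over an orthonormal basis of $T\Sigma$ and using $|\Psi\times\omega|=|\Psi|$, we get \eqref{point}.
\end{proof}

\begin{lem}\label{lem2}
For every capillary hypersurface with line tension $\tau$ and every $P$,
\begin{equation}\label{trace}
Q(F)=-\int_M\f{|\Phi|^4}{|y|^4}\,da-\tau\int_{\pt M}\f{|\Phi|^4}{|y|^4\sin^4\theta}\,ds,
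\end{equation}
where the integrands are understood to be zero on $\{y=0\}$.
\end{lem}

\begin{proof}
By \eqref{kernel} we have $Q(\Phi)=0$. By \eqref{norm}, the terms of \eqref{second} containing $|\sigma|^2$, $q$ and $p$ are the same for $F$ and for $\Phi$. Thus, with $\Psi=-\Phi/\sin\theta$ on $\pt M$,
\begin{equation}\label{diff}
Q(F)=\int_M\big(|\nabla F|^2-|\nabla\Phi|^2\big)da+\tau\int_{\pt M}\big(|\tn(\Psi\times\omega)|^2-|\tn\Psi|^2\big)ds .
\end{equation}
All four functions are Lipschitz and vanish on $\{y=0\}$. So their gradients vanish almost everywhere on this set, and we may assume $y\neq0$.

On $M$ we have
\begin{equation*}
\la\Phi,N\ra=\la y\times\pi N,\pi N\ra=0,\qquad \la F,N\ra=\la\Phi,\omega\times\pi N\ra=\f{|\Phi|^2}{|y|}.
\end{equation*}
By Lemma \ref{lem1}, the first integrand in \eqref{diff} equals $-|\Phi|^4/|y|^4$.

On $\pt M$ we have $\pi\bN=y$, so \eqref{frame} gives $\Psi=y\times\pi\bn$. The contact angle has disappeared from this expression. The normal space of $\pt M$ in $\R^{n+1}$ has the orthonormal basis $\bN,\bn$. Both $\Psi$ and $\Psi\times\omega$ are orthogonal to $\bN$, and as before
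\begin{equation*}
\la\Psi,\bn\ra=0,\qquad \la\Psi\times\omega,\bn\ra=\f{|\Psi|^2}{|y|}.
\end{equation*}
By Lemma \ref{lem1} again, the second integrand equals $-|\Psi|^4/|y|^4$. This proves \eqref{trace}.
\end{proof}

For a general $P$ the components of $F$ do not have mean zero. We now choose $P$ so that they do.

\begin{lem}\label{lem3}
Every four-dimensional subspace $W\subset\R^{n+1}$ contains a three-dimensional subspace $P$ with $\int_MF\,da=0$.
\end{lem}

\begin{proof}
For $a$ in the unit sphere $\SS^3$ of $W$, let $F_a$ be the function \eqref{PhiF} for $P=W\cap a^\perp$. Put $b(a)=\int_MF_a\,da$. Then $b:\SS^3\to W$ is continuous, and
\begin{equation*}
\la b(a),a\ra=0,\qquad b(-a)=b(a).
\end{equation*}
Suppose that $b$ has no zero. By the first relation, the map $b/|b|:\SS^3\to\SS^3$ is homotopic to the identity, so it has degree one. By the second it factors through the double covering $\SS^3\to\R P^3$, so it has even degree. This is a contradiction.
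\end{proof}

\begin{lem}\label{lem4}
If $n\geq3$ and $M$ is stable, then $e\wedge x\wedge N\equiv0$ for some unit vector $e$.
\end{lem}

\begin{proof}
For $m\in M$, regard $\alpha_m=x(m)\wedge N(m)$ as a $2$-form on $\R^{n+1}$. Let $W$ be any four-dimensional subspace, and let $P\subset W$ be given by Lemma \ref{lem3}. Stability implies $Q(F)\geq0$. By Lemma \ref{lem2}, $\Phi\equiv0$. In other words, every $\alpha_m$ vanishes on $P$.

The restrictions of all the $\alpha_m$ to $W$ are therefore divisible by one linear form, whose kernel is $P$. Hence $\alpha_m\wedge\alpha_{m'}$ vanishes on $W$. Since $W$ is arbitrary,
\begin{equation}\label{wedge}
\alpha_m\wedge\alpha_{m'}=0\qquad\text{for all }m,m'\in M .
\end{equation}

The open set $U=\{m:\alpha_m\neq0\}$ contains $\pt M$, by transversality. For $m\in U$ let $\Pi_m$ be the plane spanned by $x(m)$ and $N(m)$. By \eqref{wedge}, any two of these planes have a line in common.

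These planes do not all lie in one three-dimensional subspace. Such a subspace would contain $x(U)$ and $N(U)$, and hence $T_mM\oplus\R N(m)=\R^{n+1}$ for $m\in U$.

So we can choose two distinct planes $\Pi_1,\Pi_2$ of the family, and a third one $\Pi_3$ not contained in $\Pi_1+\Pi_2$. Let $\R e=\Pi_1\cap\Pi_2$. A plane of the family which is not contained in $\Pi_1+\Pi_2$ meets this space in a single line. That line must lie in both $\Pi_1$ and $\Pi_2$, so it is $\R e$. This applies in particular to $\Pi_3$. A plane of the family which is contained in $\Pi_1+\Pi_2$ meets $\Pi_3$, and can do so only along $\R e$. Thus $e\in\Pi_m$ for all $m\in U$, and $e\wedge\alpha_m=0$ on all of $M$.
\end{proof}

By Lemma \ref{lem4}, a stable hypersurface of dimension $n\geq3$ satisfies the hypothesis of Proposition \ref{rot}. It is therefore a totally geodesic ball or a spherical cap. This proves Theorem \ref{thm1}, and Corollary \ref{cor1} follows from Proposition \ref{prop1}.

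\begin{rem}
The coefficient $\beta$ does not occur in \eqref{second}, and Lemma \ref{lem2} treats each component of $\pt M$ separately. So Theorem \ref{thm1} remains true if $\beta$ and $\tau\geq0$ take different constant values on different components of $\pt M$.
\end{rem}

\section{Other applications and question}\label{sec4}

The definitions of Section \ref{sec2} make sense for any container whose outward normal satisfies $D\bN=\kappa\,\mathrm{Id}$ on its boundary. The same computation gives \eqref{second} with
\begin{equation*}
q=\f{\kappa}{\sin\theta}+\cot\theta\,\sigma(\nu,\nu),\qquad p=|S|^2+(n-1)\kappa^2 .
\end{equation*}
Moreover \eqref{kernel} holds for the normal part of every Killing field that preserves the container.

\subsection{Drops on a spherical substrate}

\begin{thm}
For $n\geq3$, a stable compact immersed capillary hypersurface with line tension $\tau\geq0$ in the exterior of a ball is a spherical cap.
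\end{thm}

\begin{proof}
Here $\bN=-x$ and $\kappa=-1$. The values of $q$ and $p$ played no role in Section \ref{sec3}, and $\pi\bN$ is still parallel to $y$. So Lemma \ref{lem4} holds. The proof of Proposition \ref{rot} used only that $\la x,\nu\ra$ has one sign on $\pt M$, and now $\la x,\nu\ra=-\sin\theta<0$. Thus $M$ lies in a sphere or a hyperplane. The second case is impossible, because $M$ is compact.
\end{proof}

\subsection{Drops on a hyperplane}

In a halfspace we achieve mean zero by moving the center of the rotations instead of turning $P$.

\begin{thm}
For $n\geq3$, a stable compact immersed capillary hypersurface with line tension $\tau\geq0$ in a halfspace of $\R^{n+1}$ is a spherical cap.
\end{thm}

\begin{proof}
Let the halfspace be $\{z\geq0\}$, where $z=\la x,e\ra$, so that $\bN=-e$. Fix a three-dimensional subspace $P\subset e^\perp$. For $o\in P$, define $Y[\xi]$, $\Phi$ and $F$ by \eqref{Y} and \eqref{PhiF} with $y=\pi x-o$. Since $\pi\bN=0$, the proof of Lemma \ref{lem2} applies, and \eqref{trace} holds.

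Let $b(o)=\int_MF\,da$. For large $|o|$ the field $Y=Y[\xi]$ is smooth near $x(M)$. It is horizontal and independent of $z$, and $\operatorname{div}Y=-2\la\xi,\omega\ra$. Let $d\mu$ be the volume form of $e^\perp$. Up to sign, the flux form of $Y-z(\operatorname{div}Y)e$ is $d(z\,\iota_Yd\mu)$. As $z=0$ on $\pt M$, Stokes' theorem gives
\begin{equation*}
b(o)=-2\int_Mz\la N,e\ra\,\omega\,da .
\end{equation*}
When $|o|\to\infty$, we have $\omega+o/|o|\to0$ uniformly on $M$. Also
\begin{equation*}
nH\int_Mz\la N,e\ra\,da=\int_Mz\Delta z\,da=-\int_M|\nabla z|^2da\neq0 .
\end{equation*}
So $\la b(o),o\ra$ has a strict sign on a large sphere in $P$, and $b$ has a zero by Brouwer's theorem.

For this $o$, stability and \eqref{trace} give $\Phi\equiv0$. The fields $\xi\times y$ then induce Killing fields on $M$ which are tangent to $\pt M$. Integrating the derivative of $x$ along them, we get $\int_M\xi\times y\,da=0$ for all $\xi\in P$. Thus $o$ is the projection to $P$ of the mass center of $M$.

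After a horizontal translation we may assume that the mass center lies on $\R e$. Then $o=0$ for every $P\subset e^\perp$, so $e\wedge x\wedge N\equiv0$. We finish as in Proposition \ref{rot}, taking $g=-\la e,Z\ra=\la N,u\ra$. This function changes sign because $-\la e,\nu\ra=\sin\theta>0$, and $\phi=gu_1=N_1$ is the normal part of a horizontal translation.
\end{proof}

\subsection{Surfaces of genus zero}

For $n=2$ the nodal argument of Ros and Souam \cite{RS} carries over, since it uses only \eqref{kernel}.

\begin{prop}\label{prop2}
A stable immersed capillary surface of genus zero with line tension $\tau\geq0$ in $B^3$ is a flat disk or a spherical cap.
\end{prop}

\begin{proof}
Let $m$ be a minimum point of $|x|$, and put $e=N(m)$. The point $m$ is interior and $e\times x(m)=0$. Hence $\phi=\la e\times x,N\ra$ and $\nabla\phi$ both vanish at $m$.

Suppose that $\phi\not\equiv0$. By \cite{C}, at least two nodal lines of $\phi$ cross at $m$. Since $M$ is planar, the Jordan curve theorem shows that $\phi$ has at least three nodal domains. A nontrivial combination of the restrictions of $\phi$ to two of them has mean zero and vanishes on the third. This contradicts Lemma \ref{lem0}. So $\phi\equiv0$, and Proposition \ref{rot} applies.
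\end{proof}

\subsection{An open question}

Our results stop short of the physical dimension. We expect the following.

\begin{conj}
Theorem \ref{thm1} holds for $n=2$ and every genus.
\end{conj}

This is known in the following cases.
\begin{enumerate}
\item For $\tau=0$ it is the theorem of Wang and Xia \cite{WX}.
\item For genus zero it is Proposition \ref{prop2}.
\item Lemma \ref{lem2} holds with $P=\R^3$, and then $\Phi\neq0$ on $\pt M$. So a surface with $\int_MF\,da=0$ is unstable. For an embedded drop $T$ this condition reads $\int_Tx/|x|\,dv=0$, which is an analogue of the hypothesis in \cite{LX}.
\end{enumerate}
What is missing for $n=2$ is a substitute for Lemma \ref{lem3}, since there is only one choice of $P$.

\end{document}
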